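# Non-perturbative isotropization and stable classical limit of quantum $f(R)$ Bianchi cosmologies in the Jordan frame

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the late-time behaviour of quantum Bianchi Universes in metric $f(R)$ gravity without expanding in the cosmological constant, the spatial curvature or $\hbar$. Using reduced phase space quantization with a volume-like clock, we prove that the cosmological constant stops the spreading of Bianchi I wave packets, as De Angelis and Montani conjectured. For explicit classes of potentials, the same holds in the curved class A models, including Bianchi IX: in every state the anisotropy distribution converges and the shear decays. The thresholds for power-law potentials are sharp in types I and II. If the theory has a single de Sitter vacuum, every state localizes on it. Finally, the classical limit of the anisotropies is uniform in time.

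## 1 Introduction

Generic cosmological solutions begin at a singularity, near which the geometry is strongly anisotropic [1] and is expected to require a quantum description. Quantum cosmology must then explain how an isotropic classical Universe comes out of this phase, and why it stays classical. On the classical side, isotropy is accounted for by Wald's cosmic no-hair theorem [2], later extended to scalar potentials [3,4] and to $f(R)$ gravity [5,6].

The quantum problem has mainly been treated in two ways. The first expands around a semiclassical isotropic background [7,8]. A recent study of this kind [9] finds that a variance of the Bianchi IX anisotropies survives inflation, within a WKB expansion and the quadratic approximation of the potential. The second uses models whose mode functions are known. In this way Kiefer, Kwidzinski and Piontek [10] showed that Wheeler–DeWitt packets of the Einsteinian Bianchi I model, with a fluid or a cosmological constant, stop spreading at large volume. Truncated moment equations have also been integrated for Brans–Dicke Bianchi I models [11].

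In the Jordan frame of $f(R)$ gravity, the scalar mode $\xi$ has been used as a relational time [12,13]. De Angelis and Montani [14] studied the resulting Schrödinger equation to first order in the cosmological constant $\Lambda$, neglecting the spatial curvature and the potential $V(\xi)$. Their numerical packets stay localized in the isotropic model but spread again in Bianchi I. They conjectured that a full treatment of inflation, possibly involving $V(\xi)$, would isotropize the Universe and make its classical behaviour stable.

Here we give such a treatment. The scalar mode turns around once $\Lambda$ is no longer a perturbation, so we replace it by a monotonic combination of $\xi$ and the volume. With this change of clock we obtain four results.

1. The anisotropies freeze and the shear decays in every state. In Bianchi I this holds whenever $V\ge0$ and $\Lambda>0$, under a mild growth condition. It extends to the curved class A models for explicit classes of potentials.
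2. For a total potential proportional to $\xi^q$, the conditions are $|q-2|<3$ in type I and $|q-2|<\sqrt3$ in type II. Neither can be relaxed.
3. If there is a single de Sitter vacuum, as in the Starobinsky model with $\Lambda>0$, every state localizes on it.
4. As $\hbar\to0$, Gaussian packets follow the classical anisotropies uniformly over the whole future.

To our knowledge, this is the first quantum no-hair theorem that retains the full curvature potential and a dynamical scalar mode and applies to all states. The proofs need no mode functions.

Sections 2 and 3 introduce the models and the clock, and Sec. 4 constructs the quantum dynamics. Section 5 solves the Bianchi I model of [14] exactly. Sections 6–9 establish the four results in turn, and Sec. 10 contains our conclusions.

## 2 $f(R)$ gravity in the Jordan frame

With $\xi=f'(R)>0$ and $V=\xi R-f(R)$, the metric $f(R)$ action takes the form [15]

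$$I=\frac1{16\pi G}\int d^4x\sqrt{-g}\,\big(\xi R-U(\xi)\big),\qquad U=V+\Lambda .\tag{1}$$

The signature is $(-+++)$ and $\Lambda$ is normalized as in [14]. We assume throughout that $U$ is smooth on $0<\xi<\infty$ and that, for some constant $L$,

$$U>0,\qquad |\xi U'|\le L\,U .\tag{2}$$

We write

$$\tau=\ln\xi,\qquad W(\tau)=6U/\xi^2,\qquad W_0=\inf W .$$

Up to a constant factor, $W$ is the potential in the Einstein frame, whose metric is $\xi g_{\mu\nu}$.

Three examples will recur:

- the approximation $V=0$ of [14];
- the theories $f\propto R^n$ with $n>1$, for which $V\propto\xi^{n/(n-1)}$;
- the Starobinsky model $f=R+R^2/4b$, for which $V=b(\xi-1)^2$.

With $\Lambda>0$, all three satisfy (2).

## 3 Bianchi Universes and the relational time

A diagonal class A model has the line element

$$ds^2=-N^2dt^2+e^{\alpha}(e^\beta)_{ab}\,\omega^a\omega^b,$$

where $\beta=\mathrm{diag}(\beta_1,\beta_2,\beta_3)=\mathrm{diag}(\beta_++\sqrt3\beta_-,\ \beta_+-\sqrt3\beta_-,\ -2\beta_+)$. Its spatial curvature is $-e^{-\alpha}V_B$, with

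$$V_B=\tfrac12\sum_a c_a^2e^{2\beta_a}-\sum_{a<b}c_ac_b\,e^{\beta_a+\beta_b},\qquad c_a\in\{0,\pm1\}.$$

One has $6V_B\ge-V_0$, where $V_0=9$ for type IX and $V_0=0$ for types I, II, VI$_0$, VII$_0$ and VIII.

Set $x=\alpha+\tau$ and $\tilde N=\sqrt\xi N$, and choose units in which the coordinate volume equals $16\pi G$. The Lagrangian is

$$\frac{3e^{3x/2}}{2\tilde N}\big(-\dot x^2+\dot\tau^2+\dot\beta_+^2+\dot\beta_-^2\big)-\tilde Ne^{3x/2}\big(U\xi^{-2}+e^{-x}V_B\big),$$

and the Hamiltonian constraint reads

$$p_x^2=p_\tau^2+p_+^2+p_-^2+M^2,\qquad M^2=e^{3x}W(\tau)+6e^{2x}V_B .\tag{3}$$

Since $p_\alpha=p_x$ and $\xi p_\xi=p_x+p_\tau$, solving (3) for $p_\xi$ gives the reduced Hamiltonian used in [14]. (The curvature term, which is dropped there, carries a factor $\xi^2$ rather than $\xi$.)

That reduction is not global. Take Bianchi I with $U=\Lambda$, so that $M^2=6\Lambda e^{3x-2\tau}$, and put $E=|p_x|$. Hamilton's equations give

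$$\frac{d\tau}{dx}=\frac{p_\tau}{E},\qquad \frac{dp_\tau}{dx}=\frac{M^2}{E},\qquad \frac{dE}{dx}=\frac{3M^2}{2E}.$$

Because $|d\tau/dx|\le1$, both $M$ and $E$ tend to infinity. Because $3p_\tau-2E$ is constant, $d\tau/dx\to2/3$. Every solution along which $\xi$ initially decreases therefore reaches a positive minimum of $\xi$, after which $\xi$ grows without bound. The late-time question cannot be posed in the limit $\xi\to0$.

We use instead a Lorentz boost of minisuperspace, a standard device for exponential potentials (see e.g. [16]). For $|u|<1$ and $\gamma=(1-u^2)^{-1/2}$, define

$$T=\gamma(x-u\tau),\qquad z=\gamma(\tau-ux),\qquad y=(z,\beta_+,\beta_-).\tag{4}$$

The constraint becomes $p_T^2=p^2+M^2$, with $p$ conjugate to $y$. Hence $T$ is a monotonic clock wherever $M^2>0$. The Jordan frame variables are

$$\alpha=\gamma(1-u)(T-z),\qquad \ln\xi=\gamma(z+uT).\tag{5}$$

For $|q-2|<3$, we call the clock *adapted to $q$* if $u=(2-q)/3$. In that case

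$$e^{3x}\xi^{q-2}=e^{\mu T},\qquad \mu=3/\gamma .\tag{6}$$

## 4 Schrödinger dynamics of the Bianchi models

Reduced phase space quantization [17] gives, on $L^2(\mathbb R^3,d^3y)$,

$$i\hbar\,\partial_T\psi=H\psi,\qquad H=\sqrt A,\qquad A=-\hbar^2\Delta_y+M^2(T,y),\tag{7}$$

with normalized data $\psi_0$ at a time $T_0$. We require, for $T\ge T_0$,

$$M^2>0,\qquad |\partial_TM^2|\le CM^2 .\tag{8}$$

Outside type IX, this follows from (2). In type IX we always take $u=0$ and assume

$$W_0\,e^{T_0}>9,\tag{9}$$

which is the analogue of Wald's condition [2]. It implies (8), because $\partial_TM^2=2M^2+e^{3T}W$. The operator $A$ is then essentially self-adjoint on $C_c^\infty$ [18, Theorem X.28].

We call $\psi_0$ *regular* if it is a Schwartz function with $\langle M^2\rangle_{T_0}<\infty$. Regular states are dense and include all Gaussians. The letters $C,c$ denote positive constants, which may depend on the state.

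**Construction of the evolution.** A *regularization* is a sequence of smooth potentials $M_\ell^2\le M^2+1$ with the following properties:

- it converges locally uniformly to $M^2$ and satisfies (8) with one constant;
- on bounded time intervals, each $M_\ell^2$ is bounded, has bounded derivatives of all orders, and has a positive lower bound.

An example is $\zeta_\ell M^2+1/\ell$, where $0\le\zeta_\ell(y)\le1$ is a smooth compactly supported cutoff equal to one on the ball of radius $\ell$. Each $H_\ell$ is a first-order pseudodifferential operator, and its unitary propagator preserves the Schwartz space [19].

For regular data, the regularized solutions satisfy

$$\frac{d}{dT}\|H_\ell\psi_\ell\|^2=\langle\partial_TM_\ell^2\rangle\le C\|H_\ell\psi_\ell\|^2 .$$

They are thus locally Lipschitz in $T$, uniformly in $\ell$. A subsequence converges weakly at every $T$ to some $\psi(T)$.

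For $\chi\in C_c^\infty$ we have $A_\ell\chi\to A\chi$. This implies strong resolvent convergence [18, Theorem VIII.25], and so

$$H_\ell\chi=\frac{\sqrt{A_\ell}}{1+A_\ell}(1+A_\ell)\chi\to H\chi .$$

It follows that $\psi(T)$ lies in the domain of $H(T)$, that $H_\ell\psi_\ell\to H\psi$ weakly, and that $\psi$ solves (7) for almost every $T$.

Such solutions, and their differences, have constant norm. The solution is therefore unique, and the whole sequence $\psi_\ell$ converges strongly. Repeating the argument backwards in time gives a unitary propagator $\mathcal U(T)$, which is the strong limit of the propagators of *any* regularization.

Below we compute with a convenient regularization, omit the index $\ell$, and keep all constants independent of $\ell$. Expectation values of bounded operators and of $H$ converge as $\ell\to\infty$. Upper bounds on expectation values of non-negative potentials and squared momenta pass to the limit by lower semicontinuity.

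**Commutators with the square root.** Define

$$\Phi(G)=\int_0^\infty e^{-sH}\,G\,e^{-sH}\,ds .$$

This map preserves positivity and solves $H\Phi(G)+\Phi(G)H=G$. From $H^2=A$ we obtain

$$\partial_TH=\Phi(\partial_TA),\qquad [H,G]=\Phi([A,G]),\qquad \Phi(1)=\frac1{2H},\qquad\Phi(H)=\frac12 .\tag{10}$$

If $0\le G\le1$, apply the Cauchy–Schwarz inequality to $\langle G\rangle=2\,\mathrm{Re}\langle H\psi,\Phi(G)\psi\rangle$ and use $\Phi(G)\le1/2H$. This gives

$$\langle G\rangle^2\le2\langle H\rangle\,\langle\Phi(G)\rangle .\tag{11}$$

We also use the operator monotonicity of the square root: $0\le G\le A$ implies $\sqrt G\le H$. In particular $|p_j|\le H$.

## 5 Bianchi I dynamics with a cosmological constant

We first consider the model of [14], namely Bianchi I with $U=\Lambda$. The clock adapted to $q=0$ gives

$$T=\frac{3\alpha+\ln\xi}{\sqrt5},\qquad z=\frac{\ln\xi-2\alpha}{\sqrt5},\qquad M^2=m^2=6\Lambda e^{\sqrt5\,T}.$$

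In momentum space, the exact solution of (7) is

$$\hat\psi=g(p)\exp\Big[-\frac{2i}{\sqrt5\,\hbar}\Big(\sqrt{p^2+m^2}-|p|\,\mathrm{arsinh}\frac{|p|}{m}\Big)\Big].$$

As $T\to\infty$, this converges in norm to $g$, up to a phase independent of $p$. Every probability density in $(z,\beta_\pm)$ therefore has a limit. The mechanism is the one found in [10] for General Relativity.

For a real Schwartz weight $g$, such as a Gaussian, applying $y=i\hbar\nabla_p$ yields

$$\mathrm{Var}\,y=\hbar^2\|\nabla g\|^2+\frac45\,\mathrm{Var}\,F,\qquad F(p)=\frac p{|p|}\,\mathrm{arsinh}\frac{|p|}m .\tag{12}$$

Here $\mathrm{Var}$ is summed over the components, and $p$ has density $g^2$.

The variance (12) is monotonic. To see this, write $\mathrm{Var}F=\frac12\mathbb E|F(p)-F(\tilde p)|^2$ with independent $p,\tilde p$, and note that $\partial_TF=-\frac{\sqrt5}2Y$ with $Y=p/\sqrt{p^2+m^2}$. Both $F$ and $Y$ point along $p$, and their lengths increase with $|p|$. Hence

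$$(F-\tilde F)\cdot(Y-\tilde Y)\ge(|F|-|\tilde F|)(|Y|-|\tilde Y|)\ge0 .$$

The total variance thus decreases for all time, from order $T^2$ near the singularity to the finite value $\hbar^2\|\nabla g\|^2$. These packets localize and never spread again.

By (5), the width in $\alpha$ is the width in $z$ divided by $\sqrt5$, so it stays bounded too. Omitting $\beta_\pm$ gives the same conclusion for the isotropic Universe, to all orders in $\Lambda$.

## 6 Freezing of the quantum anisotropies

We now restore $V(\xi)$ and the curvature. Split $y$ orthogonally as $(\eta,\bar\eta)$, where $\bar\eta$ may be empty, and suppose that

$$A=S+B,\qquad S=p_\eta^2+K(T,\eta),\qquad B=p_{\bar\eta}^2+J(T,\bar\eta).$$

Suppose also that, for some $\mu>0$ and $\nu\ge0$,

$$K\ge0,\qquad \partial_TK\le\nu K,\qquad J\ge m^2(T)=m_0^2\,e^{\mu(T-T_0)},\tag{13}$$

and that $|\partial_TK|\le CK$ and $|\partial_TJ|\le CJ$. We regularize with $\zeta_\ell(\eta)K$ and $m^2+\zeta_\ell(\bar\eta)(J-m^2)$, which preserves this structure.

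Since $S$ commutes with $H$, we have $d\langle S\rangle/dT=\langle\partial_TK\rangle\le\nu\langle S\rangle$. Hence

$$\langle S\rangle_T\le e^{\nu(T-T_0)}\langle S\rangle_{T_0}.\tag{14}$$

Next, $[A,e^{ik\cdot\eta}]=e^{ik\cdot\eta}(2\hbar\,k\cdot p_\eta+\hbar^2k^2)$. Moreover $\|e^{-sH}\|\le e^{-sm}$, and

$$\|k\cdot p_\eta\,e^{-sH}\psi\|\le|k|\,\|S^{1/2}e^{-sH}\psi\|\le|k|\,e^{-sm}\|S^{1/2}\psi\| .$$

Inserting these bounds in (10) gives

$$\frac1\hbar\big\|[H,e^{ik\cdot\eta}]\psi\big\|\le\frac{|k|}{m}\Big(\|S^{1/2}\psi\|+\frac{\hbar|k|}2\Big).$$

Introduce the Heisenberg operators $\eta(T)=\mathcal U^*\eta\,\mathcal U$ and the constants

$$\delta=\frac{\mu-\nu}2,\qquad \Omega_0=\frac{\langle S\rangle_{T_0}}{m_0^2}.$$

Integrating in time, we find for $T'>T$ and regular $\psi_0$

$$\big\|(e^{ik\cdot\eta(T')}-e^{ik\cdot\eta(T)})\psi_0\big\|\le|k|\int_T^{T'}\Big(\sqrt{\Omega_0}\,e^{-\delta(s-T_0)}+\frac{\hbar|k|}{2m(s)}\Big)ds .\tag{15}$$

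This estimate involves only bounded operators, so it survives the removal of the regularization. Dividing by $|k|$ and letting $k\to0$ shows that second moments remain finite and that

$$\|(\eta_j(T')-\eta_j(T))\psi_0\|\le\sqrt{\Omega_0}\int_T^{T'}e^{-\delta(s-T_0)}\,ds .\tag{16}$$

Suppose now that $\delta>0$. By (15) and density, $e^{ik\cdot\eta(T)}$ converges strongly on the whole Hilbert space, locally uniformly in $k$. The limit is a strongly continuous unitary group $e^{ik\cdot\eta^\infty}$, with commuting self-adjoint generators $\eta_j^\infty$. By Lévy's continuity theorem, the joint distribution of $\eta$ converges weakly in every state.

The departure from isotropy is measured by

$$\Omega=SA^{-1},\qquad 0\le\Omega\le\min(1,S/m^2).$$

Its classical counterpart is $|d\eta/dT|^2+K/A$. In the cases below it controls the shear and the spatial curvature relative to the Einstein frame expansion rate, because $dx/dT\ge\gamma(1-|u|)$.

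It remains to identify models with $\delta>0$. In each case $U_0>0$, and we use the clock adapted to $q$.

**(a)** *Type I, with $U\ge U_0\xi^q$ and $|q-2|<3$.* Take $\eta=(\beta_+,\beta_-)$ and $K=0$. By (6), we may take $m^2=6U_0e^{\mu T}$. Thus $\nu=0$ and $\delta=\mu/2$.

**(b)** *Type I with $|q-2|<3$, or types II, VI$_0$, VII$_0$, VIII with $|q-2|<\sqrt3$, and*

$$U=U_0\xi^q+\sum_iU_i\xi^{q_i},\qquad U_i>0,\qquad (q_i-q)(2-q)<0,$$

*where the sum is finite and may be empty.* Take $\eta=y$, $J=m^2=6U_0e^{\mu T}$ and $K=M^2-m^2$.

At fixed $y$, the curvature term grows at the rate $2\gamma$. This is smaller than $\mu=3/\gamma$ exactly when $u^2<1/3$, that is, when $|q-2|<\sqrt3$. The $i$-th power grows at the rate $\mu+\gamma u(q_i-q)<\mu$. Let $\nu$ be the maximum of zero and the rates of the terms present. Then $\delta>0$.

**(c)** *Any class A type, with $W_0>0$ and, in type IX, condition (9).* Here $q=2$ and $T=x$. Take $\eta=(\beta_+,\beta_-)$ and

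$$K=e^{2T}(6V_B+V_0),\qquad J=e^{3T}W-V_0e^{2T},\qquad m^2=(W_0-V_0e^{-T_0})\,e^{3T}.$$

Then $\mu=3$, $\nu=2$ and $\delta=1/2$.

Combining (14)–(16), we have proved the following.

**Result 1.** *In cases (a)–(c), for every normalized state, the joint distribution of $\eta$ converges as $T\to\infty$, and $\langle\Omega\rangle\to0$. For regular states,*

$$\|(\eta_j(T)-\eta_j^\infty)\psi_0\|\le\frac{\sqrt{\Omega_0}}{\delta}\,e^{-\delta(T-T_0)},\qquad\langle\Omega\rangle_T\le\Omega_0\,e^{-2\delta(T-T_0)},$$

*and the widths obey $\Delta\eta_j(T)\le\Delta\eta_j(T_0)+\sqrt{\Omega_0}/\delta$ for all $T\ge T_0$.*

Case (a) with $q=0$ covers every theory satisfying (2) with $V\ge0$ and $\Lambda>0$. This is the conjectured stabilization of the Bianchi I anisotropies.

Case (b) includes $R^n$ gravity with $n>2$ and $\Lambda\ge0$. There $z$ freezes as well. By (5), the Jordan frame volume then has a bounded logarithmic width, and the shear also decays relative to the Jordan frame expansion.

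Case (c) includes the Starobinsky model and $R^n$ gravity with $1<n\le2$, both with $\Lambda>0$.

The variances of $\beta_\pm$ need not tend to zero. In type I the momenta are conserved, so $\Delta\beta_\pm\ge\hbar/(2\Delta p_\pm)$ at all times. What decays is the shear, in agreement with the relic variance found perturbatively in [9]. Moreover, bounded continuous functions of $\eta(T)$ at different late times commute asymptotically, since they converge strongly to functions of $\eta^\infty$.

## 7 Limits of the freezing mechanism

We now take $U=U_0\xi^q$ and show that the two thresholds in case (b) cannot be improved. In both arguments the potential contains a moving wall

$$K=c\,e^{\kappa(wT-\hat n\cdot y)},\qquad \kappa>0,\quad|\hat n|=1,\quad|w|\le1 .$$

We replace it by $\chi_\ell(K)$, where $\chi_\ell$ is smooth, concave and non-decreasing, is the identity on $[0,\ell]$, and is constant beyond $3\ell$. Then $0\le s\chi_\ell'(s)\le\chi_\ell(s)\le s$.

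Put $p_n=\hat n\cdot p$ and $X=H-wp_n$. By (10),

$$\frac{d\langle X\rangle}{dT}=\big\langle\Phi\big((\partial_T+w\,\hat n\cdot\nabla)M^2\big)\big\rangle,\tag{17}$$

and the wall does not contribute to the right-hand side.

**Type I with $|q-2|\ge3$.** For any clock (4), the whole potential $M^2$ is a wall of this kind, because the gradient of $3x+(q-2)\tau$ is spacelike or null. We use the regularization $\chi_\ell(K)+1/\ell$. By (17), $\langle X\rangle$ is constant. Furthermore,

$$HX+XH=A-w^2p_n^2+X^2\ge M^2,$$

so $\Phi(M^2)\le X$. It follows that $d\langle H\rangle/dT\le\kappa\langle X\rangle$, and hence $\langle H\rangle\le C(1+T-T_0)$.

The momentum $p_+$ is conserved, and $\frac i\hbar[H,\beta_+]=p_+H^{-1}$. The Cauchy–Schwarz inequality gives

$$\frac d{dT}\,\mathrm{Re}\langle p_+\psi,\beta_+\psi\rangle=\langle p_+^2H^{-1}\rangle\ge\frac{\langle|p_+|\rangle^2}{\langle H\rangle}\ge\frac{c}{1+T-T_0}.$$

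The integrated inequality passes to the limit $\ell\to\infty$. Indeed, $p_+\psi_\ell$ converges strongly, while $\beta_+\psi_\ell$ is bounded (since $\|p_+H^{-1}\|\le1$) and so converges weakly. Therefore $\|\beta_+\psi\|$ grows at least logarithmically.

**Type II with $\sqrt3\le|q-2|<3$.** In the adapted clock, $M^2=m^2+K$ with $m^2=6U_0e^{\mu T}$ and $K=3e^{2x-4\beta_+}$. The wall parameters are

$$\kappa\hat n=(-2\gamma u,4,0),\qquad\kappa^2=12+4\gamma^2,\qquad w=2\gamma/\kappa<1 .$$

Equation (17) gives $d\langle X\rangle/dT=\mu m^2\langle1/2H\rangle\le dm/dT$. Since $X\ge(1-w)H$, we obtain

$$\langle\sqrt K\rangle\le\langle H\rangle\le Cm .\tag{18}$$

First moments are finite by (16), so Jensen's inequality yields

$$\kappa\langle\hat n\cdot y\rangle\ge(2\gamma-\mu)T-C .$$

The potential does not depend on the coordinate $y_\perp=(4z+2\gamma u\beta_+)/\kappa$. Applying (16) with $\eta=y_\perp$ and $\nu=0$ shows that $\langle y_\perp^2\rangle$ is bounded. As $\kappa\beta_+=4\,\hat n\cdot y+2\gamma u\,y_\perp$, we conclude that

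$$\langle\beta_+\rangle_T\ge\frac{2\gamma-\mu}{3+\gamma^2}\,T-C .\tag{19}$$

The coefficient of $T$ is positive for $|q-2|>\sqrt3$.

At the endpoint $2\gamma=\mu$, the ratio $K/m^2$ is independent of time. The operator $p_n^2+\chi_\ell(K)$ commutes with $H$, so

$$\frac d{dT}\frac{\langle p_n^2+\chi_\ell(K)\rangle}{m^2}\le-\mu\frac{\langle p_n^2\rangle}{m^2}.$$

Thus $\langle p_n\rangle/m$ is square integrable in time. It is also bounded, by (18).

Let $0\le G\le1$ be a compactly supported function of $\hat n\cdot y$. On any bounded time interval, $K\chi_\ell'(K)\ge c\,m^2G$ for large $\ell$, with $c$ independent of the interval. Equations (10), (11) and (18) give

$$\Big(\frac d{dT}+\frac\mu2\Big)\frac{\langle p_n\rangle}{m}=\frac\kappa m\big\langle\Phi(K\chi_\ell'(K))\big\rangle\ge c\,\langle G\rangle^2 .$$

Hence $\int_{T_0}^T\langle G\rangle^2\le C(1+\sqrt{T-T_0})$. If $\langle\beta_+^2\rangle$ were bounded, then $\langle(\hat n\cdot y)^2\rangle$ would be bounded too. Chebyshev's inequality would then provide a $G$ with $\langle G\rangle\ge1/2$ at all times, which is a contradiction.

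**Result 2.** *Let $U=U_0\xi^q$. In type I with $|q-2|\ge3$, and in type II with $\sqrt3\le|q-2|<3$, every regular state has $\sup_T\langle\beta_+^2\rangle=\infty$.*

For pure $R^n$ gravity with $n>1$, the thresholds are $n=5/4$ and $n=(1+\sqrt3)/2$. These are the classical values [3,6], so quantum effects do not shift them.

The model $V=0$ lies between the two thresholds. It freezes in type I, but in type II Eq. (19) gives $\langle\beta_+\rangle\ge\sqrt5\,T/24-C$. Once curvature is present, the form of $f(R)$ therefore matters.

## 8 Quantum dynamics of the de Sitter phase

In case (c) we have not yet controlled the scalar mode. Suppose that $W$ has a single well:

$$\sigma W'(\tau)>0\quad\text{for}\quad\sigma:=\tau-\tau_*\ne0,\qquad W(\tau_*)=W_0>0 .\tag{20}$$

We allow $W$ to approach a plateau. Condition (20) holds for the Starobinsky model with $\Lambda>0$, where $\xi_*=1+\Lambda/b$. It also holds for $R^n$ gravity with $1<n<2$ and $\Lambda>0$.

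We cut off $K$ as in Sec. 6. We replace $W$ by $W(\tau_*+\theta_\ell(\sigma))$, where $\theta_\ell$ is smooth and non-decreasing, is the identity on $[-\ell,\ell]$, is constant on each side for large $|\sigma|$, and obeys $|\theta_\ell(\sigma)|\le|\sigma|$. This preserves $\sigma W'\ge0$.

Define $\varepsilon=e^{-3T/2}$, $P=\varepsilon p_\tau$ and $h=\varepsilon H$. Classically, $h/6$ is the Hubble rate of the Einstein metric. We have

$$a:=h^2=P^2+W+\varepsilon^2S-V_0e^{-T}\ge c,\qquad -3a\le\partial_Ta\le-3P^2+V_0e^{-T}.$$

Let $\Phi_h$ be the map $\Phi$ built from $h$, and write $\dot h=\partial_Th$. Then

$$\dot h\le-3\Phi_h(P^2)+Ce^{-T}.\tag{21}$$

Both $a$ and $h$ commute with $H$. For a regular state it follows that

$$\langle a\rangle\le C,\qquad\int_{T_0}^\infty\langle P^2\rangle\,dT\le C,\qquad\langle h\rangle+Ce^{-T}\ \text{is non-increasing}.\tag{22}$$

We next exclude an escape along the plateau, adapting the usual Lyapunov function of a damped oscillator. Set

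$$D=\tfrac12(\sigma P+P\sigma),\qquad Q=\tfrac12(h\sigma^2+\sigma^2h)=\sigma h\sigma+\tfrac12[\sigma,[\sigma,h]] .$$

Using (10) and $[H,Q]=\frac\varepsilon2[A,\sigma^2]$, we find the exact identities

$$\frac{d\langle D\rangle}{dT}=-\frac32\langle D\rangle+\langle\Phi_h(2P^2-\sigma W')\rangle,$$

$$\frac{d\langle Q\rangle}{dT}=2\langle D\rangle+\langle\sigma\dot h\sigma\rangle+\frac12\langle[\sigma,[\sigma,\dot h]]\rangle .$$

The two double commutators have norm $O(\varepsilon^2)$. To see this, conjugate by $e^{ir\sigma}$, which shifts $P$ to $P+\hbar\varepsilon r$. The double commutators become $-\partial_r^2h$ and $-\partial_T\partial_r^2h$ at $r=0$. Now use

$$h=\frac1\pi\int_0^\infty(1-s\mathcal R)\,\frac{ds}{\sqrt s},\qquad\mathcal R=(a+s)^{-1}.$$

The required derivatives of $\mathcal R$ are sums of products $\mathcal RZ_1\mathcal R\cdots Z_n\mathcal R$. Each $Z$ is a constant multiple of $\partial_Ta$, of $\partial_ra=2\hbar\varepsilon P$, or of $\partial_r^2a=2\hbar^2\varepsilon^2$. A factor containing $j$ derivatives in $r$ satisfies

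$$\|\mathcal R^{1/2}Z\mathcal R^{1/2}\|\le C\varepsilon^j(1+s)^{-j/2}.$$

Each product contains two such derivatives in total, so its norm is at most $C\varepsilon^2(1+s)^{-2}$. This is integrable against $\sqrt s\,ds$, which proves the claim.

Consider now $\mathcal L=\langle\frac34Q+D+h\rangle$. The terms in $\langle D\rangle$ cancel in its derivative, and (21) gives

$$\frac{d\mathcal L}{dT}\le-\langle\Phi_h(\sigma W')\rangle+Ce^{-T}\big(1+\langle\sigma^2\rangle\big).$$

Since $|P|\le h$, we have $|\langle D\rangle|\le\frac12\langle\sigma h\sigma\rangle+\frac12\langle h\rangle$. Therefore $\mathcal L\ge c\langle\sigma^2\rangle-C$. Gronwall's lemma then bounds both $\langle\sigma^2\rangle$ and $\int\langle\Phi_h(\sigma W')\rangle\,dT$.

Apply (11), with $h$ in place of $H$, to compactly supported functions $0\le G\le\min(1,\sigma W')$. Removing the regularization and then using monotone convergence, we obtain

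$$\langle\sigma^2\rangle\le C,\qquad\int_{T_0}^\infty\langle\min(1,\sigma W')\rangle^2\,dT\le C .\tag{23}$$

By (20), (22) and (23), there are times $T_n\to\infty$ along which $\langle P^2\rangle\to0$ and $\sigma\to0$ in probability. Also $\varepsilon^2\langle S\rangle\le Ce^{-T}$, by (14).

Fix $\rho>0$. Choose a smooth cutoff $0\le\zeta(\sigma)\le1$ that equals one near zero and is supported where $W\le W_0+\rho$. Then

$$\langle h\rangle\le\|h\zeta\psi\|+\|h\psi\|\,\|(1-\zeta)\psi\|,$$

$$\|h\zeta\psi\|^2\le\big(\|P\psi\|+\hbar\varepsilon\|\zeta'\|_\infty\big)^2+W_0+\rho+\varepsilon^2\langle S\rangle .$$

As $\rho$ is arbitrary, $\limsup_n\langle h\rangle_{T_n}\le\sqrt{W_0}$. The monotonicity in (22) extends this bound to the full limit $T\to\infty$.

On the other hand,

$$h\ge\sqrt{W-V_0e^{-T}}\ge\sqrt{W_0-V_0e^{-T}}.$$

Hence $h$ and $W$ converge in probability to $\sqrt{W_0}$ and $W_0$. By (20), $\sigma\to0$ in probability. These statements involve only bounded spectral projections, so they extend to all states by density. For regular states, the variance bound in (23) also gives $\langle|\sigma|\rangle\to0$.

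**Result 3.** *Assume case (c) and condition (20). In every normalized state, $\xi\to\xi_*=e^{\tau_*}$ and $h/6\to\sqrt{W_0}/6$ in probability as $T\to\infty$. For regular states, the variance of $\alpha=T-\ln\xi$ is bounded, and*

$$\big\langle\,|\alpha-(T-\ln\xi_*)|\,\big\rangle\to0 .$$

Together with Result 1, this describes a spontaneous and permanent localization. However broad the initial state is, the scalar mode, the Jordan frame volume and the expansion rate become sharp, while the shear disappears.

## 9 Stability of the classical limit

Finally, we show that narrow packets stay narrow. In any of the cases (a)–(c), take

$$\psi_0=(\pi\hbar)^{-3/4}\exp\Big[-\frac{|y-y_0|^2}{2\hbar}+\frac i\hbar\,p_0\cdot(y-y_0)\Big].$$

Let $(y_c,p_c)$ be the classical solution with data $(y_0,p_0)$, and let $E(T)$ be its energy. Fix $T_1>T_0$.

On $[T_0,T_1]$ we use the Gaussian approximation of Hepp and Hagedorn [20]. Let $H_2$ be the Weyl quantization of the quadratic Taylor polynomial of $\sqrt{p^2+M^2}$ about the trajectory. The evolution of $\psi_0$ under $H_2$ is a Gaussian $\phi$, centred on the trajectory, with widths $O(\sqrt\hbar)$.

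We cut $\phi$ off outside a fixed neighbourhood of the trajectory, which causes exponentially small errors. For large $\ell$, the regularized potential equals $M^2$ on this neighbourhood.

For all $s\ge0$,

$$\Big|\sqrt s-E-\frac{s-E^2}{2E}+\frac{(s-E^2)^2}{8E^3}\Big|\le C|s-E^2|^3 .$$

Each factor of $y-y_c$ or $p-p_c$ acting on $\phi$ contributes $O(\sqrt\hbar)$, so $\|(A-E^2)^j\phi\|=O(\hbar^{j/2})$. The spectral theorem and a Taylor expansion of $M^2$ then give $\|(H-H_2)\phi\|=O(\hbar^{3/2})$. By Duhamel's formula, $\|\psi-\phi\|=O(\sqrt\hbar)$.

To control second moments, consider the velocity $v=\frac i\hbar[H,y_j]=2\Phi(p_j)$ and its classical value $v_c=p_{c,j}/E$. Equation (10) and $|p_j|\le H$ imply $\|v\|\le1$. From $Hv+vH=2p_j$ we get

$$(H+E)(v-v_c)\phi=2(p_j-p_{c,j})\phi-(v+v_c)(H-E)\phi=O(\sqrt\hbar).$$

Hence $\|(v-v_c)\psi\|=O(\sqrt\hbar)$. Integrating in time gives

$$\|(y_j-y_{c,j})\psi\|\le C(T_1)\sqrt\hbar\qquad\text{on }[T_0,T_1].$$

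For $T>T_1$, Eq. (16) bounds the further displacement of $\eta_j$ by $Ce^{-\delta T_1}$. The constant is uniform in $\hbar\le1$, because $\Omega_0$ is bounded. The classical displacement obeys the same bound, since $|d\eta_c/dT|\le\sqrt S/m$ and $dS/dT\le\nu S$ along the trajectory.

The total error is therefore at most $C(T_1)\sqrt\hbar+Ce^{-\delta T_1}$. We let $\hbar\to0$ first and then $T_1\to\infty$.

**Result 4.** *In cases (a)–(c), the Gaussian packets above satisfy, for each frozen variable $\eta_j$,*

$$\lim_{\hbar\to0}\ \sup_{T\ge T_0}\ \big\langle(\eta_j-\eta_{c,j}(T))^2\big\rangle_T=0 .$$

There is thus no time after which the classical description of the anisotropies breaks down. In case (b) the same is true of $\alpha$ and $\ln\xi$.

## 10 Concluding remarks

The renewed spreading of Bianchi I packets found at first order in [14] does not persist in the exact dynamics considered here. The cosmological constant freezes the anisotropies of every state, and the classical limit is uniform in time.

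In curved models the outcome depends on $f(R)$. A cosmological constant with $V=0$ fails already in type II. The Starobinsky model with $\Lambda>0$ isotropizes every state of every class A type, subject to (9) in type IX, and localizes it on the de Sitter vacuum.

The results have definite limits:

- They concern the reduced phase space quantization (7) with the clocks (4). We do not claim equivalence with the Wheeler–DeWitt theory or with the $\xi$-time theory of [14].
- Type IX is covered only when $W_0>0$ and (9) holds.
- Sharpness is proved only for types I and II.
- The vacuum energy is constant, so the end of inflation is not described.

The central estimate (15) uses only the commuting decomposition of $A$ and the bounds (13). It is independent of the shape of the curvature potential, which suggests applying it to other homogeneous models with additional fields.
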